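\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the center of a flat associative algebra over $\bZ/p^n\bZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the center of a flat algebra $A_n$ over $\bZ/p^{n+1}\bZ$ to be the ring of Witt vectors (canonically twisted if $p=2$) of the center of $A_n/pA_n$. The condition involves only $A_n/p^2A_n$. It is valid for every prime, with no smoothness or non-degeneracy assumption. For $p=2$ we replace the exactness of the symplectic form $\omega$, required by Stewart and Vologodsky, by a sharp condition on $\omega-C\omega$, where $C$ is the Cartier operator. This condition can fail. For Azumaya algebras over symplectic surfaces we determine the center in that case as well.
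\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $A_n$ be a flat associative algebra over $\bZ/p^{n+1}\bZ$, $n>0$. Put $A_m=A_n/p^{m+1}A_n$, let $Z_m$ be the center of $A_m$, and write $Z=Z_0$. A tilde will denote a lifting. The ring $Z$ carries the alternating biderivation $\mu(x,y)=\{x,y\}=\frac1p[\tilde x,\tilde y] \bmod p$, and elements $z_0,\dots,z_n\in Z$ give a central element
\begin{equation}\label{phi}
\phi_n(z_0,\dots,z_n)=\sum_{i=0}^n p^i\tilde z_i^{\,p^{n-i}}\in Z_n .
\end{equation}

In their proof of Kaledin's conjecture on differential operators, Stewart and Vologodsky \cite{sv} showed that for odd $p$ this is a ring homomorphism $W_{n+1}(Z)\to Z_n$. They proved it bijective when $Z$ is smooth over a perfect field and $\mu$ is inverse to a non-degenerate $2$-form $\omega$. For $p=2$ they obtained an isomorphism, by a modified formula, when $\omega$ is also exact. For odd $p$, Tikaradze \cite[Theorem 4]{t} extended their theorem to normal varieties with an open symplectic leaf. Mamani-Velasco and Tikaradze \cite{mt} treat $U(\mathfrak{sl}_2)$ and generalized Weyl algebras, again for odd $p$. The general results in these papers are sufficient conditions. Here we determine exactly when the Witt vector description holds.

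\subsection{}
We first construct from $(Z,\mu)$ a ring $W^\mu_{n+1}(Z)$ for which (\ref{phi}) is a homomorphism for every $p$. It equals $W_{n+1}(Z)$ if $p$ is odd, and is isomorphic to $W_{n+1}(Z)$ if $Z$ is smooth over a perfect field.

Let $HH^1(A_0)$ be the $Z$-module of derivations of $A_0$ modulo inner ones, and let $\beta(z)\in HH^1(A_0)$ be the class of $\frac1p\ad \tilde z$. In characteristic $2$ the square of a derivation is a derivation, and squaring passes to classes because $(D+\ad a)^2=D^2+\ad(a^2+Da)$. Set
\begin{equation}\label{theta}
\Theta_m(z_0,\dots,z_m)=\sum_{i=0}^m z_i^{p^{m-i}-1}\beta(z_i)+\epsilon\sum_{i=0}^{m-1}z_i^{2^{m-i}-2}\beta(z_i)^2,
\end{equation}
where $\epsilon=1$ if $p=2$ and the second sum is omitted otherwise. Theorem \ref{main} says that {\it $\phi_n$ is an isomorphism if and only if $Z$ is reduced and $\Theta_{n-1}$ vanishes only on sequences of $p$-th powers.} Nothing is assumed about $A_n$ except flatness, and the condition depends only on $A_1$. If $Z$ is finitely generated over a perfect field and the condition fails, then $Z_n$ is isomorphic to neither $W^\mu_{n+1}(Z)$ nor $W_{n+1}(Z)$, even as an abstract ring.

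For odd $p$, the condition can hold for all $n$ with an everywhere degenerate bracket (\S\ref{rank3}). It can also hold up to any prescribed $n$ and fail at $n+1$ (\S\ref{late}). In particular it is not enough that the Poisson center of $Z$ be the ring $Z^p$ of $p$-th powers.

\subsection{}
For $p=2$ and $n\ge2$ the theorem of \cite{sv} becomes false if exactness is simply dropped: the quantum torus $xy=-yx$ is a counterexample. The right invariant is $\omega-C\omega$. Theorem \ref{two} gives the precise condition on it, which holds whenever this form is generically non-degenerate. Exact forms are those with $C\omega=0$. Theorem \ref{rel} gives a version over an arbitrary flat base ring.

If $A_0$ is an Azumaya algebra over a symplectic surface and $p=2$, the only exceptions are the forms with $C\omega=\omega$. We show in Theorem \ref{surf} that $Z_n$ is then determined by $Z$ and one integer, which cannot be read off from $A_1$. In higher dimension we do not give a formula for $Z_n$ when the criterion fails.

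\subsection{}
The inductive use of the obstruction to lifting a central element, together with the Cartier operator, comes from \cite{sv}. Its version with values in $HH^1$ appears in \cite{t}, and for odd $p$ the sufficiency half of our criterion follows the argument of these two papers. Quadratic refinements and the commutator computation in Lemma \ref{ext} are also taken from \cite[\S3]{sv}. The construction in \S\ref{pairs} is modeled on the description of Witt vectors by norm maps due to Brun \cite{br} and Angeltveit \cite{a}.

\section{Twisted Witt vectors}
\subsection{}
For $1\le m\le n$ let $F:Z_m\to Z_{m-1}$ and $r:Z_m\to Z$ be the reduction maps. For $u\in Z_{m-1}$ put $Vu=p\tilde u$ and $Nu=\tilde u^p$. These elements lie in $Z_m$ and are independent of the lifting. For $N$ this holds because $\tilde u$ commutes with $p^mA_m$, which contains both $[\tilde u,A_m]$ and the ambiguity in $\tilde u$. By flatness the sequence
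\begin{equation}\label{seq}
0\to Z_{m-1}\xrightarrow{\ V\ }Z_m\xrightarrow{\ r\ }Z
\end{equation}
is exact. In this notation $\phi_m(z_0,\dots,z_m)=\sum_i V^iN^{m-i}z_i$.

\subsection{}\label{pairs}
Let $p=2$. By a {\it pair} $(S',S)$ we mean two commutative rings with a ring homomorphism $F:S\to S'$ and an injective additive map $V:S'\to S$ such that
$$FV=2,\qquad aV(w)=V(F(a)w),\qquad V(1)=2 .$$
It follows that $VF=2$. Morphisms of pairs are ring homomorphisms commuting with $F$ and $V$. Each $(Z_{m-1},Z_m)$ is a pair. Recall that the operations in $W_2(S)$ are
$$(a,b)+(a',b')=(a+a',\,b+b'-aa'),\qquad (a,b)(a',b')=(aa',\,a^2b'+a'^2b+2bb').$$

\begin{lm}\label{succ}
The elements $\rho(w)=(Vw,-V(w^2))$, $w\in S'$, form an ideal of $W_2(S)$. Let $S^+$ be the quotient ring. Then $(S,S^+)$, with $F(a,b)=a^2+2b$ and $Vb=(0,b)$, is a pair, and $(a,b)\mapsto a$ induces an isomorphism $S^+/VS\simeq S/VS'$.
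\end{lm}
\begin{proof}
Since $Vw\cdot Vw'=2V(ww')$, the formulas above give
$$\rho(w)+\rho(w')=\rho(w+w'),\qquad (a,b)\rho(w)=\rho(F(a)w),\qquad F\rho(w)=0 .$$
The new $V$ is injective because the old one is. The first two identities of a pair already hold in $W_2(S)$. The third follows from $2=(2,-1)=\rho(1)+(0,1)$. The last assertion is clear.
\end{proof}

We call $(S,S^+)$ the {\it successor} of $(S',S)$. The map $N:S\to S^+$, $Na=(a,0)$, is multiplicative.

\begin{lm}\label{ext}
Let $2\le m\le n$, and let $f:(S',S)\to(Z_{m-2},Z_{m-1})$ be a morphism of pairs with $rf(S)\subset Z^2$. Then $f^+(a,b)=Nf(a)+Vf(b)$ extends $f$ to a morphism $(S,S^+)\to(Z_{m-1},Z_m)$, and $rf^+(S^+)\subset Z^2$.
\end{lm}
\begin{proof}
Let $E\subset A_m$ be the preimage of $f(S)$. Every element of $E$ has the form $a^2+2b$ with $a$ central modulo $2$. For $v\in E$ we have $[A_m,v]\subset 2^mA_m$, hence
$$[a^2+2b,v]=a[a,v]+[a,v]a+2[b,v]=0 .$$
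Thus $E$ is commutative, and $(a,b)\mapsto a^2+2b$ is a ring homomorphism $W_2(E)\to E$. It factors through the homomorphism $W_2(f(S))\to Z_m$, $(u,v)\mapsto Nu+Vv$. The image of $\rho(w)$ is $(2c)^2-4c^2=0$, where $c$ lifts $f(w)$. The remaining assertions follow from the formula for $f^+$.
\end{proof}

\subsection{}\label{twist}
In this subsection $Z$ is any commutative $\bF_p$-algebra with an alternating biderivation $\mu=\{,\}$. We define rings $T_m=W^\mu_{m+1}(Z)$. For odd $p$ they are the usual Witt rings. For $p=2$ let $T_0=Z$, and let $T_1=Z\times Z$ with the operations
\begin{equation}\label{T1}
\begin{split}
(x,a)+(y,b)&=(x+y,\ a+b+xy+\{x,y\}),\\
(x,a)(y,b)&=(xy,\ x^2b+y^2a+xy\{x,y\}).
\end{split}
\end{equation}

A {\it quadratic refinement} of $\mu$ is a map $Q:Z\to Z$ with
$$Q(x+y)=Q(x)+Q(y)+\{x,y\},\qquad Q(xy)=x^2Q(y)+y^2Q(x)+xy\{x,y\}.$$
Given $Q$, the bijection $(x,a)\mapsto(x,a+Q(x))$ takes the operations of $W_2(Z)$ to (\ref{T1}). A refinement exists whenever $\mu$ is bilinear over a base ring $R_0$ and $\Omega^1_{Z/R_0}$ is projective. Indeed, an alternating form on a projective module can be written as $b-b^t$ with $b$ bilinear, and we take $Q(x)=b(dx,dx)$. Every $(Z,\mu)$ is a quotient of a polynomial ring with an alternating biderivation. Hence $T_1$ is always a commutative ring.

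With $F(x,a)=x^2$ and $Va=(0,a)$ we get a pair $(T_0,T_1)$, and we put $Nx=(x,0)$. Let $(T_{m-1},T_m)$ be its iterated successors, and write $\ul z=N^mz\in T_m$. By Lemma \ref{succ}, $T_m/VT_{m-1}=Z$, and each element of $T_m$ is uniquely of the form
$$(z_0,\dots,z_m):=\sum_i V^i\ul{z_i}.$$
As $\{z,z\}=0$, we have $\ul z^2=\ul{z^2}$. Together with $FN(a)=a^2$ and $FV=VF=2$ this gives the following formulas, which are classical for odd $p$:
\begin{equation}\label{FV}
F(z_0,\dots,z_m)=(z_0^p,\dots,z_{m-1}^p),\qquad VF=p .
\end{equation}
In particular $p^{m+1}T_m=0$, and the ideal $VT_{m-1}$ is nilpotent.

\subsection{}
We return to the algebra $A_n$.

\begin{pr}\label{hom}
For every $p$ and $m\le n$ the map $\phi_m:W^\mu_{m+1}(Z)\to Z_m$ is a ring homomorphism commuting with $F$ and $V$. For $m\geq 1$ it is injective if and only if $Z$ is reduced.
\end{pr}
\begin{proof}
Compatibility with $F$ and $V$ is immediate from (\ref{phi}) and (\ref{FV}). For odd $p$, the homomorphism property for arbitrary flat $A_n$ is the first assertion of \cite[Theorem 1]{sv}. For $p=2$ and $m=1$ it follows from the identities in $A_1$
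$$\tilde x^2+\tilde y^2=(\tilde x+\tilde y)^2-2\tilde x\tilde y+[\tilde x,\tilde y],\qquad
\tilde x^2\tilde y^2=(\tilde x\tilde y)^2+\tilde x[\tilde x,\tilde y]\tilde y .$$
For $m>1$ apply Lemma \ref{ext} repeatedly.

Since $r\phi_m(z_0,\dots,z_m)=z_0^{p^m}$, injectivity for reduced $Z$ follows from (\ref{seq}) by induction. If $y\ne0$ and $y^p=0$, then $Ny=Vc$ in $Z_1$ for some $c\in Z$, and $\phi_m$ kills $(0,\dots,0,y,-c)$.
\end{proof}

\begin{cor}\label{untw}
Let $p=2$. A quadratic refinement $Q$ of $\mu$ determines isomorphisms $W_{m+1}(Z)\simeq W^\mu_{m+1}(Z)$ commuting with $F$ and $V$. For $m\geq 1$ the composite with $\phi_m$ sends $\ul z$ to $(\tilde z^2+2\widetilde{Q(z)})^{2^{m-1}}$.
\end{cor}
\begin{proof}
For the zero bracket, $T_m$ is $W_{m+1}(Z)$ in its usual coordinates. By functoriality it is enough to see this for a polynomial ring $Z$ over $\bF_2$. In that case $\phi_m$ embeds both rings homomorphically into the polynomial ring over $\bZ/2^{m+1}\bZ$, by the same formula.

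In general $Q$ identifies the pairs $(Z,W_2(Z))$ and $(T_0,T_1)$, and hence their successors.
\end{proof}

Taking for $Q$ the restricted structure attached to a primitive of $\omega$, one recovers the map of \cite[Theorem 2]{sv}.

\section{Main result. The general criterion.}
\subsection{}
\begin{Th}\label{main}
Let $p$ be any prime and $A_n$ any flat associative algebra over $\bZ/p^{n+1}\bZ$, $n>0$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\phi_n:W^\mu_{n+1}(Z)\to Z_n$ is an isomorphism.
\item $Z$ is reduced, and $\Theta_{n-1}(z_0,\dots,z_{n-1})=0$ implies that all $z_i$ lie in $Z^p$.
\end{enumerate}
If $Z$ is finitely generated over a perfect field, they are also equivalent to
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $Z_n$ is isomorphic, as a ring, to $W^\mu_{n+1}(Z)$ or to $W_{n+1}(Z)$.
\end{enumerate}
If $p$ is odd or $Z$ is smooth over a perfect field, the two rings in (c) are isomorphic.
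\end{Th}

The last sentence follows from \S\ref{twist} and Corollary \ref{untw}, and (a) trivially implies (c). We prove the equivalence of (a) and (b) first.

\subsection{}
For $m<n$ and $u\in Z_m$, let $\Pi_m(u)\in HH^1(A_0)$ be the class of the derivation $p^{-m-1}\ad\tilde u \bmod p$. Changing the lifting changes this derivation by an arbitrary inner one. So $\Pi_m$ is well defined, and its kernel is $F(Z_{m+1})$. The map $\Pi_m$ is additive, and
$$\Pi_0=\beta,\qquad \Pi_mV=\Pi_{m-1},\qquad \Pi_m(uv)=r(u)\Pi_m(v)+r(v)\Pi_m(u).$$

\begin{lm}\label{obs}
Let $1\le m<n$ and $u\in Z_{m-1}$. Then $\Pi_m(Nu)=r(u)^{p-1}\Pi_{m-1}(u)$, except when $(p,m)=(2,1)$, in which case $\Pi_1(Nu)=u\beta(u)+\beta(u)^2$. Consequently $\Pi_m\phi_m=\Theta_m$ for all $m<n$.
\end{lm}
\begin{proof}
Work in $A_{m+1}$. Let $\delta=\ad\tilde u$ and let $M$ be right multiplication by $\tilde u$. These operators commute, so
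$$\ad(\tilde u^p)=(M+\delta)^p-M^p=\sum_{j=1}^p\binom pjM^{p-j}\delta^j .$$
The image of $\delta^j$ is divisible by $p^{mj}$. Hence the terms with $1<j<p$ vanish modulo $p^{m+2}$. So does the term with $j=p$, unless $(p,m)=(2,1)$, when it contributes $\beta(u)^2$. The term with $j=1$ contributes $r(u)^{p-1}\Pi_{m-1}(u)$. Applying this to $\sum V^iN^{m-i}z_i$ gives (\ref{theta}).
\end{proof}

\begin{lm}\label{top}
Let $Z$ be reduced. Then $\phi_n$ is bijective if and only if $r(Z_n)=Z^{p^n}$. In this case $\phi_m$ is bijective for all $m\le n$.
\end{lm}
\begin{proof}
Necessity is clear. Suppose that $r(Z_n)=Z^{p^n}$, and let $u\in Z_m$. Then $r(u)^{p^{n-m}}=r(N^{n-m}u)\in Z^{p^n}$, so $r(u)\in Z^{p^m}$ since $Z$ is reduced. Surjectivity of $\phi_m$ now follows from (\ref{seq}) by induction, and injectivity from Proposition \ref{hom}.
\end{proof}

Assume (a). Then $Z$ is reduced. If $\Theta_{n-1}(z)=0$, Lemma \ref{obs} shows that $\phi_{n-1}(z)=F\phi_n(w)=\phi_{n-1}(Fw)$ for some $w\in T_n$. Hence $z=Fw$, and its coordinates are $p$-th powers by (\ref{FV}).

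Assume (b). Since $\Theta_m(0,z_0,\dots,z_{m-1})=\Theta_{m-1}(z_0,\dots,z_{m-1})$, the condition holds for every $\Theta_m$ with $m<n$. Suppose that $\phi_{m-1}$ is surjective, and let $u\in Z_m$. Write $Fu=\phi_{m-1}(z)$. Then $\Theta_{m-1}(z)=0$, so $z=Fw$ with $w\in T_m$. The element $u-\phi_m(w)$ lies in $\ker F=V^mZ$, which is contained in the image of $\phi_m$. By induction $\phi_n$ is surjective, and (a) follows.

\subsection{}\label{abstract}
We now show that (c) implies (a). Let $T$ be either of the two rings in (c), and suppose that $T\simeq Z_n$. We compare the ideals $T[p]$ and $Z_n[p]$ of elements killed by $p$.

For a module $M$ over a commutative ring $S$, let $\lambda_S(M)$ be the sum, over all primes $\fp$, of the supremum of the lengths of finite length submodules of $M_\fp$. If $Y$ is a ring with $Z^{p^n}\subset Y\subset Z$, then $Z$ is finite over $Y$ and $\Spec Z\to\Spec Y$ is bijective. Therefore
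\begin{equation}\label{len}
\lambda_Y(Z)=\sum_{\fp\in\operatorname{Ass}Z}\operatorname{length}H^0_\fp(Z_\fp)\cdot[k(\fp):k(\fp\cap Y)]<\infty ,
\end{equation}
where $k(\cdot)$ denotes the residue field.

Take $Y=r(Z_n)$. By flatness $Z_n[p]=V^nZ$, and $Z_n$ acts on it through $Y$. The ideal $T[p]$ contains $V^nZ$, on which $T$ acts through $F^n:T\twoheadrightarrow Z^{p^n}$. Hence
\begin{equation}\label{chain}
\lambda_{Z_n}(Z_n[p])=\lambda_Y(Z)\le\lambda_{Z^{p^n}}(Z)=\lambda_T(V^nZ)\le\lambda_T(T[p]).
\end{equation}
The two ends are equal, so both inequalities are equalities.

Suppose that $Z$ is not reduced. The non-zero ideal $\{y: y^p=0\}$ contains an element $y$ whose annihilator is a prime $\fp$. The element $w=V^{n-1}(y,0)$ lies in $T[p]$ by (\ref{FV}). For $t=(t_0,\dots,t_n)\in T$ we have $tw=V^{n-1}(F^{n-1}t\cdot(y,0))$. By (\ref{T1}), or the usual Witt multiplication, this is zero if $t_0\in\fp$ and lies outside $V^nZ$ if $t_0\notin\fp$. So $w$ generates a simple submodule of $T[p]_\fp$ which is not contained in $(V^nZ)_\fp$. The last inequality in (\ref{chain}) is then strict, a contradiction.

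Thus $Z$ is reduced. Put $S=Z^{p^n}$. The first equality in (\ref{chain}) shows that $Y$ and $S$ have the same residue fields at the minimal primes. Hence $S\subset Y\subset\overline S$, where $\overline S$ is the normalization of $S$, a finite $S$-module. On the other hand,
$$Y=(Z_n)_{red}\simeq T_{red}=Z\simeq S .$$
An isomorphism $\tau:S\to Y$ extends to an automorphism of the common total ring of fractions, and this automorphism preserves $\overline S$. The chain of $S$-modules $S\subset\tau S\subset\tau^2S\subset\dots\subset\overline S$ stabilizes, which forces $\tau S=S$. So $r(Z_n)=Z^{p^n}$, and Lemma \ref{top} gives (a). This completes the proof of Theorem \ref{main}.

\subsection{}\label{normal}
Assume in this subsection that $Z$ is a normal domain, finitely generated over a perfect field, with fraction field $K$. Put $t_z=\{z,-\}$, and let $h:\Omega^1_K\to\Der(K)$ be the $K$-linear map with $h(dz)=t_z$. For $z_i\in K$ define $\theta_m(z_0,\dots,z_m)\in\Der(K)$ by (\ref{theta}), with $t_z$ in place of $\beta(z)$. We call $A_0$ {\it generically Azumaya} if it is a finite $Z$-module and $A_0\otimes_ZK$ is central simple over $K$.

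\begin{pr}\label{gen}
If every solution of $\theta_{n-1}=0$ in $K$ has all its coordinates in $K^p$, then $\phi_n$ is an isomorphism. The converse holds if $A_0$ is generically Azumaya.
\end{pr}
\begin{proof}
Restricting derivations to $Z$ takes $\Theta_{n-1}$ to $\theta_{n-1}$, and $Z\cap K^p=Z^p$. This gives the first claim.

For the converse, take a solution with some coordinate outside $K^p$. Replacing each $z_i$ by $f^{p^{i+1}}z_i$, where $0\ne f\in Z$, multiplies $\theta_{n-1}$ and $\Theta_{n-1}$ by $f^{p^n}$. So we may assume that all $z_i$ lie in $Z$. Then $\Theta_{n-1}(z)$ is represented by a $Z$-linear derivation. This becomes inner over $K$, so its class is torsion. A second rescaling makes the class zero, and condition (b) fails.
\end{proof}

Following Serre, put $\sigma_m(z_0,\dots,z_m)=\sum_i z_i^{p^{m-i}-1}dz_i$, and let $B_{m+1}\subset\Omega^1_K$ be the set of values of $\sigma_m$. These forms are closed. The Cartier operator kills $B_1$ and satisfies $C\sigma_m(z_0,\dots,z_m)=\sigma_{m-1}(z_0,\dots,z_{m-1})$. By induction,
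\begin{equation}\label{serre}
\sigma_m(z)=0\quad\Longleftrightarrow\quad z_0,\dots,z_m\in K^p .
\end{equation}
For odd $p$ we have $\theta_m=h\sigma_m$, which gives the following statement.

\begin{cor}\label{odd}
Let $p$ be odd. If $\ker h\cap B_n=0$, then $\phi_n$ is an isomorphism. If $A_0$ is generically Azumaya and $\ker h\cap B_n\neq0$, then $Z_n\not\simeq W_{n+1}(Z)$.
\end{cor}

The case $\ker h=0$ is \cite[Theorem 4]{t}.

\section{Main result. Symplectic deformations in characteristic $2$.}
\subsection{}
In this section $p=2$. When $h$ is invertible we define $\omega$ by $i_{t_z}\omega=dz$. If $n\ge2$, the bracket satisfies the Jacobi identity and $\omega$ is closed (\cite[\S2.1]{sv}).

\begin{Th}\label{two}
Let $Z$ be a normal domain, finitely generated over a perfect field of characteristic $2$, and assume that $h:\Omega^1_K\to\Der(K)$ is invertible. Then $\phi_1$ is an isomorphism. For $n\ge2$, the map $\phi_n$ is an isomorphism provided that
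\begin{equation}\label{cond}
i_{h(\alpha)}(\omega-C\omega)\ne0\quad\text{for every non-zero }\alpha\in B_{n-1}.
\end{equation}
If $A_0$ is generically Azumaya and (\ref{cond}) fails, then $Z_n$ is isomorphic to neither $W^\mu_{n+1}(Z)$ nor $W_{n+1}(Z)$.
\end{Th}

Condition (\ref{cond}) holds if $\omega-C\omega$ is non-degenerate over $K$. It fails if $C\omega=\omega$ and $\dim Z>0$. In dimension $2$ these are the only possibilities.

The proof rests on one computation, which we do over an arbitrary base. Let $Z$ be a localization of a smooth algebra over an $\bF_2$-algebra $R_0$. Write $Z^{(m)}$ for its base change along the $m$-th power of the Frobenius of $R_0$, and use a prime for base change to $Z'=Z^{(1)}$. We recall Cartier's theorem (\cite[Theorem 7.2]{k}). The relative Frobenius $Z'\to Z$ is injective with image $\ker d$. There is a $Z'$-linear multiplicative isomorphism $C:H^*(\Omega^\cdot_{Z/R_0})\to\Omega^*_{Z'/R_0}$ with $C(f\,df)=df'$. Over a perfect field we identify $Z'$ with $Z$ by $z'\leftrightarrow z$.

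\begin{lm}\label{cart}
Let $\omega\in\Omega^2_{Z/R_0}$ be closed and non-degenerate. For $z\in Z$ and $j\ge1$ the form $\eta_j(z)=z^{2^j-2}(z\,dz+i_{t_z^2}\omega)$ is closed, and
$$C\eta_j(z)=(z')^{2^{j-1}-1}\,i_{t_z'}(\omega'-C\omega).$$
\end{lm}
\begin{proof}
We use the restricted contraction of Bezrukavnikov and Kaledin \cite{bk}. For a vector field $t$ put $J=i_{t^2}+L_ti_t$, where $L_t$ is the Lie derivative. This operator is $Z'$-linear. It commutes with $d$, since $dJ+Jd=L_{t^2}+L_t^2=0$. We have
\begin{equation}\label{J}
J(f\,df)=(tf)^2 .
\end{equation}
For closed $1$-forms $\alpha$ and $\gamma$, Cartan's formula gives
$$J(\alpha\wedge\gamma)=J(\alpha)\gamma+J(\gamma)\alpha+d\big(\alpha(t)\gamma(t)\big).$$
Hence $CJ\omega=i_{t'}C\omega$ when $\omega=f\,df\wedge g\,dg$. These classes span $H^2$ over $Z'$, so the identity holds for every closed $2$-form.

For $t=t_z$ we have $L_t\omega=0$, so $J\omega=i_{t^2}\omega$. It remains to add $C(z\,dz)=i_{t'}\omega'$ and to use $Z'$-linearity.
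\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We apply Proposition \ref{gen}. For $n=1$, the equation $t_z=0$ forces $z\in K^2$. Let $m=n-1\ge1$, and put $\theta=\theta_m(z_0,\dots,z_m)$ and $\alpha=\sigma_{m-1}(z_0,\dots,z_{m-1})$. By Lemma \ref{cart},
$$i_\theta\omega=dz_m+\sum_{i<m}\eta_{m-i}(z_i),\qquad C(i_\theta\omega)=i_{h(\alpha)}(\omega-C\omega).$$
Suppose that (\ref{cond}) holds and $\theta=0$. Then $\alpha=0$, so $z_0,\dots,z_{m-1}$ are squares by (\ref{serre}). The equation reduces to $dz_m=0$, so $z_m$ is a square too.

Suppose instead that $\alpha\neq0$ violates (\ref{cond}). Then $\sum_{i<m}\eta_{m-i}(z_i)$ is exact, and a suitable choice of $z_m$ gives $\theta=0$. Not all the $z_i$ are squares, since $\alpha\ne0$. The last assertion now follows from Proposition \ref{gen} and Theorem \ref{main}.
\end{proof}

\subsection{}
Let $R$ be a commutative flat $\bZ/2^{n+1}\bZ$-algebra, $R_m=R/2^{m+1}R$, and let $A_n$ be a flat $R$-algebra. A bar denotes reduction modulo $2$. Let $W^\mu_{m+1}(Z/R)$ be the quotient of $R_m\otimes_\bZ T_m$ by the ideal spanned by the elements
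\begin{equation}\label{relations}
a\otimes V^i(\ul{\bar b}\,w)-ab^{2^{m-i}}\otimes V^iw,\qquad a,b\in R_m,\quad w\in T_{m-i},\quad 0\le i\le m .
\end{equation}
Define $W_{m+1}(Z/R)$ in the same way from the usual Witt vectors. The rule $a\otimes w\mapsto a\phi_m(w)$ defines a homomorphism $\Phi_m:W^\mu_{m+1}(Z/R)\to Z_m$.

\begin{Th}\label{rel}
Let $Z$ be smooth over $R_0$, and let $\mu$ be inverse to a non-degenerate form $\omega\in\Omega^2_{Z/R_0}$. If $n\geq2$, assume that $\omega'-C\omega$ is non-degenerate. Then $\Phi_n$ is an isomorphism, and $Z_n\simeq W_{n+1}(Z/R)$ as $R$-algebras.
\end{Th}
\begin{proof}
The relations (\ref{relations}) give an exact sequence
$$W^\mu_m(Z/R)\xrightarrow{1\otimes V}W^\mu_{m+1}(Z/R)\to Z^{(m)}\to0 .$$
On $Z^{(m)}$ the map $r\Phi_m$ induces the iterated relative Frobenius, which is injective. Comparing with (\ref{seq}), we see that it suffices to prove the following: if $m<n$ and $\Phi_m$ is surjective, then $r(Z_{m+1})$ lies in the image of $Z^{(m+1)}$.

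Let $u\in Z_{m+1}$. Write $Fu=\Phi_m(w)$ with $w=\sum_\nu a_\nu\otimes V^{m-j_\nu}\ul{z_\nu}$, and let $w_0\in Z^{(m)}$ be the image of $w$. The map $\Pi_m$ is $R$-linear and kills $Fu$. By Lemma \ref{obs},
$$\sum_{j_\nu=0}\bar a_\nu\,dz_\nu+\sum_{j_\nu\ge1}\bar a_\nu\,\eta_{j_\nu}(z_\nu)=0 .$$
If $m=0$, this says that $dw_0=0$. If $m\geq1$, we apply $C$. Lemma \ref{cart} and the non-degeneracy of $\omega'-C\omega$ give
$$\sum_{j_\nu\ge1}\bar a_\nu\,(z_\nu')^{2^{j_\nu-1}-1}dz_\nu'=0 .$$
Applying $C$ another $m-1$ times, we again obtain $dw_0=0$. So $w_0$ comes from $Z^{(m+1)}$, and therefore so does $r(u)$.

Finally, \S\ref{twist} provides a quadratic refinement vanishing on $R_0$. The isomorphisms of Corollary \ref{untw} then preserve the elements (\ref{relations}).
\end{proof}

\begin{rem}
In \cite{sv} the source of $\Phi_m$ is written as $R_m\otimes_{W_{m+1}(R_0)}W_{m+1}(Z)$, of which $W_{m+1}(Z/R)$ is a quotient. The additional relations are needed for imperfect $R_0$. For example, let $R_0=\bF_2[b]$ and let $z$ be a variable of a polynomial ring $Z$ over $R_0$. For $m=1$ the tensor product has the direct summand $R_0\otimes_{\bF_2[b^2]}V(R_0z)$. Its non-zero element $1\otimes V(bz)-b\otimes Vz$ maps to zero in $Z_1$.
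\end{rem}

\subsection{}
For surfaces we can also compute the center when it is not a Witt ring.

\begin{Th}\label{surf}
Let $k$ be a perfect field of characteristic $2$ and $A_n$ a flat $W_{n+1}(k)$-algebra. Assume that $\Spec Z$ is a smooth connected surface over $k$, that $A_0$ is an Azumaya algebra over $Z$, and that $\mu$ is non-degenerate. Then there is an integer $s$, $1\le s\le n$, such that
$$r(Z_m)=Z^2\quad(1\le m\le s),\qquad r(Z_m)=Z^{2^{m-s+1}}\quad(s\le m\le n).$$
One has $s=1$ if and only if $n=1$ or $C\omega\ne\omega$. For given $Z$ and $n$, the ring $Z_n$ is determined up to isomorphism by $s$, and it determines $s$.
\end{Th}
\begin{proof}
If $n=1$ or $C\omega\neq\omega$, Theorem \ref{two} gives $s=1$ and $Z_n\simeq W_{n+1}(Z)$. Assume that $n\geq 2$ and $C\omega=\omega$.

The bimodule $A_0$ is projective over $A_0\otimes_ZA_0^{op}$, and this ring has projective dimension at most $2$ over $A_0\otimes_kA_0^{op}$. Hence $HH^3(A_0/k)=0$, and $A_n$ lifts to a flat $W(k)$-algebra $A$, in which we take all liftings. Every $Z$-linear derivation of $A_0$ is inner. So we may regard the $\Pi_m$ as taking values in $\Der(Z)$, which we identify with $\Omega^1_Z$ by means of $\omega$.

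We have $r(Z_1)=Z^2$ by Theorem \ref{two}. The form $\Pi_1(Nz)=\eta_1(z)$ is exact by Lemma \ref{cart}, so also $r(Z_2)=Z^2$. Let $s\geq2$ be the largest integer $\le n$ with $r(Z_s)=Z^2$.

{\it Step 1.} Suppose that $s<n$. For $1\le j<s$ we have $Z_j=FZ_{j+1}+VZ_{j-1}$. By induction, $\Pi_{s-1}(Z_{s-1})=dZ$.

For $u\in Z_s$, the operator $D=2^{-s-1}\ad\tilde u$ is a derivation of $A$. Its restriction to $Z$ therefore preserves the bracket, so $\alpha_u=\Pi_s(u)=i_D\omega$ is closed. Thus the rule
$$\delta(z)=C\alpha_u,\qquad u\in Z_s,\quad r(u)=z^2,$$
defines a derivation $\delta:Z\to\Omega^1_Z$. If $\delta(z)=0$, we can correct $u$ by an element of $V^sZ$ so that it lifts to $Z_{s+1}$. By the choice of $s$, this means that $\delta\ne0$.

{\it Step 2.} We claim that $\delta=g\,d$ for some non-zero $g\in Z$. Write $\tilde u=\tilde z^2+2\tilde w$. Then $\tilde w$ is central modulo $2$. Put $t=t_z$. Since $\tilde u$ is central modulo $8$, we have $z\,dz+dw=i_{t^2}\omega$. Dividing the equation $D\tilde u=0$ by $2$ and reducing modulo $2$ gives
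$$0=z\,Dz+Dw+\{z,Dz\}=\alpha_u(t^2)+t(\alpha_u(t))=J\alpha_u .$$
By (\ref{J}), $J\alpha=(i_tC\alpha)^2$ for every closed $1$-form $\alpha$. Hence $i_{t_z}\delta(z)=0$, that is, the biderivation $(x,y)\mapsto i_{t_y}\delta(x)$ is alternating. On a surface it must be a multiple of $\mu$, which proves the claim.

{\it Step 3.} Suppose that $s+j<n$ and that the formula for $r(Z_m)$ holds for $m\le s+j$. By (\ref{seq}), every $v\in Z_{s+j}$ has the form $\sum_{i=0}^jV^iN^{j-i}u_i$ with $u_i\in Z_s$. Write $r(u_i)=z_i^2$. Lemma \ref{obs} gives
$$\Pi_{s+j}(v)=\sum_i z_i^{2(2^{j-i}-1)}\alpha_{u_i},\qquad C\,\Pi_{s+j}(v)=g\,\sigma_j(z_0,\dots,z_j).$$
If $v$ lifts to $Z_{s+j+1}$, then $z_0\in Z^2$ by (\ref{serre}), so $r(v)=z_0^{2^{j+1}}\in Z^{2^{j+2}}$. The opposite inclusion is obtained by applying $N$. This proves the formula for $r(Z_m)$.

{\it Step 4.} It remains to identify the ring; here $2\le s\le n$. Fix a smooth lifting $P$ of the $k$-algebra $Z^2$ over $W_{n+1}(k)$. The surjection $P\to Z^2$ lifts to a homomorphism $f:P\to Z_s$. For $1\le m\le s$ consider the map
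$$P\oplus Z\to Z_m,\qquad (x,a)\mapsto F^{s-m}f(x)+V^ma ,$$
where $P\oplus Z$ is the trivial square-zero extension. It is a ring homomorphism. By (\ref{seq}) it is surjective, with kernel $\{(2^my,\bar y):y\in P\}$. In these terms $F(x,a)=(x,0)$ and $V(x,a)=(2x,a)$. So the pair $(Z_{s-1},Z_s)$ depends only on $Z$ and $s$.

By Lemma \ref{ext}, the iterated successors of this pair map to the pairs $(Z_{m-1},Z_m)$ with $s<m\le n$. At each stage the map induced modulo the image of $V$ is the squaring map $r(Z_{m-1})\to r(Z_m)$, which is bijective. By induction all these morphisms are isomorphisms. Hence $Z_n$ depends only on $Z$, $n$ and $s$. Conversely, (\ref{len}) gives $\lambda_{Z_n}(Z_n[2])=4^{n-s+1}$ for every $s\ge1$.
\end{proof}

\section{Applications}
\subsection{}\label{torus}
Let $k$ be perfect of characteristic $2$, let $c\in W(k)$ be a unit, and put $q=1+2c$. Consider the reductions $A_n$ of the quantum torus
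$$A=W(k)\langle x^{\pm1},y^{\pm1}\rangle/(xy-qyx).$$
Here $A_0=Z=k[x^{\pm1},y^{\pm1}]$ and $\{x,y\}=\bar c\,xy$, so that
$$\omega=\bar c^{\,-1}\,\frac{dx}x\wedge\frac{dy}y,\qquad C\omega=\bar c^{\,-1/2}\,\frac{dx}x\wedge\frac{dy}y .$$
The form $\omega$ is non-degenerate and never exact. By Theorem \ref{two}, if $\bar c\ne1$, then $Z_n\simeq W_{n+1}(Z)$ for all $n$. If $\bar c=1$, there is no such isomorphism for any $n\ge2$. This is the case for $q=-1$, where $x^2$ is visibly central.

Now take $q=-1+2^l$ with $l\geq2$. The valuation of $q^2-1$ is $l+1$, and the centers are graded by monomials. So the integer of Theorem \ref{surf} is $s=\min(l,n)$. Thus all values of $s$ occur, and when the criterion fails no fixed truncation $A_m$ determines the rings $Z_n$ for all $n$.

\subsection{}\label{rank3}
Let $p$ be odd and let $k\ne\bF_p$ be perfect. Consider the quantum torus over $W(k)$ with generators $x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$ and relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=q_{ij}q_{ji}=1$ and $q_{ij}=1+pc_{ij}$. Choose $\bar c_{12}=1$ and $\bar c_{13}\notin\bF_p$. Then the alternating matrix $(\bar c_{ij})$ kills no non-zero vector of $\bF_p^3$.

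Hence, for $a\in\bZ^3\setminus p\bZ^3$, one of the elements $\prod_jq_{ij}^{a_j}-1$ has valuation exactly $1$. It follows that the monomial $x^{p^la}$ is central modulo $p^{n+1}$ only if $l\ge n$. By Lemma \ref{top}, $\phi_n$ is an isomorphism for all $n$. The bracket is degenerate at every point, since $\dim Z=3$.

\subsection{}\label{late}
Let $p$ be odd and fix $n\geq1$. The derivations
$$\xi_i=\partial_i-x_i^{p^{n-i}-1}\partial_n,\qquad 0\le i<n,$$
of $\bZ[x_0,\dots,x_n]$ commute. Let $A$ be the Ore extension obtained by adjoining commuting variables $y_0,\dots,y_{n-1}$ with $[y_i,f]=p\,\xi_i(f)$. Then $A_0=Z=\bF_p[x,y]$. We claim that $\phi_n$ is an isomorphism, while $Z_{n+1}\not\simeq W_{n+2}(Z)$.

Put $\alpha_j=\sigma_j(x_0,\dots,x_j)$. The kernel of $h$ is $K\alpha_n$, and $\alpha_n\in B_{n+1}$. So the second claim follows from Corollary \ref{odd}.

For the first claim, suppose that $g\alpha_j$ is closed, where $g\in K$ and $j\ge1$. Then $dg\in K\alpha_j$. Hence $g$ is killed by $\partial_{j-1}-x_{j-1}^{p-1}\partial_j$, and also by the $p$-th power of this derivation, which is $\partial_j$. Since $\alpha_j(\partial_j)=1$, we get $dg=0$. Therefore $g\in K^p$ and $C(g\alpha_j)=g^{1/p}\alpha_{j-1}$. If $g\alpha_n\in B_n$, we can repeat this $n$ times and obtain
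$$0=C^n(g\alpha_n)=g^{1/p^n}dx_0 .$$
Thus $\ker h\cap B_n=0$, and Corollary \ref{odd} applies again.

\end{document}
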